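\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\wid}{\mathsf{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{$\ell_1$ minimization attains the information-theoretic limit of sparse recovery at high signal-to-noise ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With independent Gaussian entries in the sensing matrix, $\ell_1$ minimization needs about $2k\log(n/k)$ measurements to recover a $k$-sparse vector in $\RR^n$, however small the noise is. At signal-to-noise ratio $S$, information theory requires only $2k\log(n/k)/\log S$. We show that a suitable correlation of the columns closes this gap. When $S\to\infty$ and $\log S=o(\log(n/k))$, the ordinary Lasso with a correlated Gaussian matrix reaches the threshold below which every matrix and every estimator fail, including the leading constant. For arbitrary signals, we prove that $K$-approximate $\ell_2/\ell_2$ recovery takes $\Theta(k\log(n/k)/\log K)$ measurements for $K_0\le K\le n/k$, and that one $\ell_1$ program attains this order. This closes a gap left by Price and Woodruff. For $K\to\infty$ with $\log K=o(\log(n/k))$ the constant is exactly one, and two $\ell_1$ programs attain it. Without noise, correlating the columns in pairs beats the Donoho--Tanner curve at every undersampling ratio up to $1/10$, but no matrix takes basis pursuit down to the sparsity of the signal.
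\end{abstract}

\begin{IEEEkeywords}
basis pursuit, Lasso, $\ell_1$ minimization, sensing matrix design, channel capacity, phase transition
\end{IEEEkeywords}

\section{Introduction}
Suppose that $x\in\RR^n$ is sparse, or nearly so, and that we observe $b=Ax+\xi\in\RR^m$. We consider estimating $x$ by basis pursuit \cite{CDS},
\begin{subequations}
\begin{equation}\label{eq:bp}
\min \|z\|_1\quad\text{s.t.}~Az=b,
\end{equation}
or by the Lasso \cite{Ti}, basis pursuit denoising \cite{CDS}, or the square-root Lasso \cite{BCW}:
\begin{align}
\label{eq:lasso}&\min \tfrac12\|Az-b\|^2+\sigma\lambda\|z\|_1,\\
\label{eq:bpdn}&\min \|z\|_1\quad\text{s.t.}~\|Az-b\|\le\sigma,\\
\label{eq:sqrt}&\min \|Az-b\|+\lambda\|z\|_1.
\end{align}
\end{subequations}
Here $\|\cdot\|$ is the Euclidean norm and $\lambda,\sigma>0$ are parameters.

For a given matrix, exact recovery is completely understood. Zhang, Yin and Cheng \cite{ZYC} proved that $x$ is the unique solution of \eqref{eq:bp} with $b=Ax$ if and only if the following condition holds. Its sufficiency goes back to Fuchs \cite{Fu}.

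\begin{condition}\label{cond}
For $I=\supp(x)$, the columns $a_i$, $i\in I$, are linearly independent, and some $y\in\RR^m$ satisfies $a_i^Ty=\sign(x_i)$ for $i\in I$ and $|a_i^Ty|<1$ for $i\notin I$.
\end{condition}

Behind this criterion lies a design question: how few rows can $A$ have if $\ell_1$ minimization is to recover a typical $k$-sparse signal and tolerate noise? For independent Gaussian entries and $k\ll n$, about $2k\log(n/k)$ rows are needed even when $\xi=0$ \cite{DT09}. The same transition has been proved for other matrices with independent entries \cite{BLM} and observed for many deterministic ones \cite{MJGD}. Yet one measurement at signal-to-noise ratio $S$ can carry $\frac12\log(1+S)$ nats, and the support has only about $k\log(n/k)$ nats of entropy. The two counts differ by a factor of about $\log S$, which is commonly regarded as the price of a tractable decoder \cite{FRG,GZ}. We show that $\ell_1$ minimization need not pay this price if the matrix is chosen for it.

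We write $x_I$ for the vector that agrees with $x$ on $I$ and vanishes elsewhere, and we put $\mathrm{tail}_k(x)=\min_{|I|=k}\|x-x_I\|$. The letter $C$ denotes absolute constants, which may change from line to line, and $C_\gamma$ depends only on $\gamma$. A \emph{Gaussian design} is a matrix
\[
A=G\Phi,
\]
where $G$ has $m$ rows and independent $N(0,1/m)$ entries, and $\Phi$ is independent of $G$ and has $n$ columns of norm at most $1$. Given $\Phi$, the rows of $A$ are independent $N(0,\Phi^T\Phi/m)$ vectors.

Our first theorem concerns the usual statistical model.

\begin{assumption}\label{assmp}
The signal $x$ is uniform among the vectors in $\{0,\pm1\}^n$ with $k$ nonzero entries. The noise is $\xi\sim N(0,\frac{k}{mS}\mathrm{Id})$. The matrix satisfies $\EE\|A\|_F^2\le n$. The three are independent.
\end{assumption}

Under this assumption $\EE\|Ax\|^2\le S\,\EE\|\xi\|^2$, so $S$ is the available signal-to-noise ratio.

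\begin{theorem}[Sharp threshold]\label{thm:sharp}
Under Assumption \ref{assmp}, let $S\to\infty$ with $\log S=o(\log(n/k))$, and put
\[
m^*=\frac{2k\log(n/k)}{\log S}.
\]
\begin{enumerate}
\item There are Gaussian designs with deterministic $\Phi$ and $m\le(1+o(1))m^*$, and parameters $\lambda,\sigma$, such that with probability tending to one every solution $\hat x$ of \eqref{eq:lasso}, \eqref{eq:bpdn} or \eqref{eq:sqrt} satisfies $\|\hat x-x\|^2=o(k)$.
\item If $m\le(1-\gamma)m^*$ for a fixed $\gamma\in(0,1)$, then $\PP(\|\hat x-x\|^2\le\gamma k/25)\to0$ for every choice of matrices and estimators.
\end{enumerate}
\end{theorem}

Part 1 comes from a nonasymptotic result that needs no model for the signal or the noise.

\begin{theorem}[Arbitrary signals]\label{thm:main}
Let $\gamma\in(0,1/2)$ and $C_\gamma\le K\le n/k$. For each of the two parts below there are a Gaussian design with the stated number of rows and a number $\lambda>0$ with the following property. Fix any $x\in\RR^n$ and $\xi\in\RR^m$, and let $\eta\ge\mathrm{tail}_k(x)+\|\xi\|$. Then, with probability at least $1-\gamma$, every solution $\hat x$ of \eqref{eq:sqrt} satisfies the stated error bound.
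\begin{enumerate}
\item $\displaystyle m\le(1+\gamma)\frac{k\log(n/k)}{\log K}+C_\gamma k$\quad and\quad $\|\hat x-x\|\le K\eta+\gamma\|x\|$.
\item $\displaystyle m\le C\,\frac{k\log(n/k)}{\log K}+C_\gamma k$\quad and\quad $\|\hat x-x\|\le K\eta$.
\end{enumerate}
If $\eta>0$, the same holds for \eqref{eq:lasso} and \eqref{eq:bpdn} with $\sigma=2\eta/\sqrt\gamma$.
\end{theorem}

Together, the two parts determine the measurement complexity of sparse recovery with a large approximation factor. Let $M(n,k,K)$ be the least $m$ for which there are a random $m\times n$ matrix $A$ and a decoder $\hat x=\hat x(A,Ax)$, of any computational cost, such that
\[
\PP\big(\|\hat x-x\|\le K\,\mathrm{tail}_k(x)\big)\ge3/4\qquad\text{for every }x\in\RR^n .
\]

\begin{theorem}[Measurement complexity]\label{thm:M}
There is an absolute constant $K_0$ such that $M(n,k,K)=\Theta(k\log(n/k)/\log K)$ for $K_0\le K\le n/k$. If $K\to\infty$ and $\log K=o(\log(n/k))$, then
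\[
M(n,k,K)=(1+o(1))\,\frac{k\log(n/k)}{\log K}.
\]
The first upper bound is attained by solving \eqref{eq:sqrt} once, and the second by solving it twice.
\end{theorem}

The last theorem concerns noiseless recovery at proportional sparsity $\varepsilon\in(0,1)$. For independent Gaussian entries, the critical value of $m/n$ is given by the Donoho--Tanner curve \cite{DT09,ALMT},
\begin{equation}\label{eq:psi}
\psi(\varepsilon)=\min_{\tau\ge0}\big\{\varepsilon(1+\tau^2)+(1-\varepsilon)\,\EE(|g|-\tau)_+^2\big\},\qquad g\sim N(0,1).
\end{equation}
Let $\tau_\varepsilon$ be the minimizer.

\begin{theorem}[Noiseless recovery]\label{thm:dt}
Let the entries of $x$ be independent, each positive with probability $\varepsilon/2$, negative with probability $\varepsilon/2$, and zero otherwise.
\begin{enumerate}
\item Suppose that $\tau_\varepsilon^2>3(1-\psi(\varepsilon))$. This holds in particular when $\psi(\varepsilon)\le1/10$. Let $n$ be even, and let $A$ be a Gaussian design for which $\Phi^T\Phi$ is block diagonal with blocks $\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$. For every sufficiently small $t>0$ there is $\delta<\psi(\varepsilon)$ such that, for $m=\lceil\delta n\rceil$, Condition \ref{cond} holds with probability tending to one.
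\item For every $m\times n$ matrix with $m/n<2\varepsilon-\varepsilon^2$, Condition \ref{cond} holds with probability at most
\[
\exp\Big(-\frac n2\,\mathrm{KL}\big(m/n\,\big\|\,2\varepsilon-\varepsilon^2\big)\Big),
\]
where $\mathrm{KL}$ is the binary relative entropy.
\end{enumerate}
\end{theorem}

All four theorems are proved in Section \ref{sc:proofs}.

\subsection{Related works}
For independent Gaussian entries, Reeves, Xu and Zadik \cite{RXZ} showed that the optimal estimator has its threshold at $2k\log(n/k)/\log(1+S)$, for sufficiently sparse binary signals and large $S$. Fletcher, Rangan and Goyal \cite{FRG} pointed out that the Lasso falls behind exhaustive search as $S$ grows. Gamarnik and Zadik \cite{GZ} gave evidence that, for these matrices, the gap is computational. Theorem \ref{thm:sharp} keeps both the decoder and the Gaussian rows, and changes only the covariance.

Iterative decoders are known to reach information-theoretic limits with designed matrices. Examples are spatially coupled message passing \cite{DJM} and sparse superposition codes \cite{JB}. These decoders use the distribution of the signal. For arbitrary signals, the closest work is that of Price and Woodruff \cite{PW}, who proved
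\[
\Omega\Big(\frac{k\log(n/k)}{\log K}\Big)\le M(n,k,K)\le O\Big(\frac{k\log^*\!k\,\log(n/k)}{\log K}\Big).
\]
These are the best bounds we know of. Theorem \ref{thm:M} removes the iterated logarithm and finds the leading constant. Our lower bounds use their channel-capacity argument, with attention to the constants. Hashing coordinates into blocks and then correcting a sparse residual is also a standard device in that literature. The new part is the construction of matrices for which $\ell_1$ minimization meets the lower bound.

The Donoho--Tanner curve can be improved by changing the decoder to reweighted $\ell_1$ minimization \cite{KXAH,XC}. Huang \cite{Hu} derived the transition of plain $\ell_1$ minimization for correlated Gaussian rows, including $2\times2$ blocks. He found numerically that it can move in either direction, and that it depends on the imbalance between the signs. Part 1 of Theorem \ref{thm:dt} proves a strict gain for balanced signs. Part 2 is a generating-function form of the $h$-vector argument behind the upper bound of Adin and Stanley for centrally symmetric spheres; see \cite{No}.

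Clusters of nearly parallel columns occur in the centrally symmetric polytopes of Barvinok, Lee and Novik \cite{BLN}. That long blocks of coefficients can be recovered without a logarithmic factor is known from block-sparse recovery \cite{SPH}. Our Gaussian estimates follow the method of \cite{Go,CRPW}.

\section{Proofs of Theorems \ref{thm:sharp}--\ref{thm:dt}}\label{sc:proofs}
We prove Theorem \ref{thm:main} first, in three steps. The first step reduces the recovery of $\Phi x$ to a deterministic inequality and a Gaussian width. The second and third construct $\Phi$ for parts 1 and 2. We then prove one converse and deduce Theorems \ref{thm:sharp} and \ref{thm:M}. Theorem \ref{thm:dt} comes last.

For a closed subset $T$ of the unit sphere, let $\wid(T)=\EE\sup_{u\in T}\ip gu$, where $g$ is a standard Gaussian vector. Gordon's theorem \cite{Go} (see also \cite{CRPW}) states that, for $a>0$,
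\begin{equation}\label{eq:gordon}
\PP\Big(\sqrt m\,\min_{u\in T}\|Gu\|\ge\sqrt m-1-\wid(T)-a\Big)\ge1-e^{-a^2/2}.
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $A=G\Phi$, let $\rho$ be a seminorm, and let $r,\kappa>0$. Suppose that $x^\circ\in\RR^n$ satisfies
\begin{equation}\label{eq:growth}
\|x^\circ+z\|_1-\|x^\circ\|_1\ge\rho(\Phi z)-r\|\Phi z\|\qquad\text{for all }z\in\RR^n,
\end{equation}
and that $\|Gu\|\ge\kappa$ on $T=\{u:\|u\|=1,\ \rho(u)\le2r\}$. Put $\lambda=\kappa/(2r)$, and let $\sigma\ge\|b-Ax^\circ\|$, with $\sigma>0$ in the case of \eqref{eq:lasso}. Then every solution $\hat x$ of \eqref{eq:lasso}, \eqref{eq:bpdn} or \eqref{eq:sqrt} satisfies $\|\Phi(\hat x-x^\circ)\|\le4\sigma/\kappa$.
\end{lemma}

\begin{IEEEproof}
For each of the three programs, comparison of $\hat x$ with $x^\circ$ gives
\[
\|A\hat x-b\|+\lambda(\|\hat x\|_1-\|x^\circ\|_1)\le\sigma .
\]
For \eqref{eq:lasso} we used $a^2/2\ge\sigma a-\sigma^2/2$. With $u=\Phi(\hat x-x^\circ)$, inequality \eqref{eq:growth} now gives
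\[
\|Gu\|+\lambda\rho(u)\le2\sigma+\kappa\|u\|/2 .
\]
If $\rho(u)\le2r\|u\|$, the first term on the left is at least $\kappa\|u\|$. Otherwise the second one is.
\end{IEEEproof}

\subsection{The ring design}
We group the columns into blocks, and each block spans its own space of dimension $D+1$. A nonzero entry then costs about $D$ measurements, and its position in the block is read from a direction in $\RR^D$. The columns of a block lie in a thin cone, which makes the cost of ruling out empty blocks negligible.

Fix $\theta\in(0,1/2]$, $D\ge2$ and $q>3^D$. Choose $p_1,\dots,p_q$ on the unit sphere of $\RR^D$ one after another, each as far as possible from the earlier ones. Let $d$ be the distance from $p_q$ to the earlier points. The points are pairwise at distance at least $d$, and every point of the sphere is within $d$ of one of them. Moreover,
\begin{equation}\label{eq:d}
q^{-1/(D-1)}\le d\le1 .
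\end{equation}
The upper bound holds because a $1$-separated subset of the sphere has at most $3^D$ points. The lower bound holds because a cap of Euclidean radius $d$ has normalized area at most $d^{D-1}$.

A \emph{block} consists of a pole and a ring of unit vectors in $\RR^{D+1}$:
\[
\phi_0=(1,0),\qquad \phi_j=\big(\sqrt{1-\theta^2},\,\theta p_j\big),\quad 1\le j\le q .
\]
Let $N(u)=\min\{\|z\|_1:\sum_jz_j\phi_j=u\}$. We call $z$ \emph{minimal} if $\|z\|_1=N(\sum_jz_j\phi_j)$. In the next lemma it is essential that the loss is $1/d$ and not $1/d^2$, which would double the number of measurements.

\begin{lemma}\label{lem:ring}
We have $\|u\|\le N(u)\le5\|u\|/\theta$. If $z$ is minimal, $\alpha\in\RR$ and $1\le t\le q$, then
\[
\|z-\alpha\mathbf 1_t\|_1\le\frac{240}{\theta^4d}\,\Big\|\sum_jz_j\phi_j-\alpha\phi_t\Big\|,
\]
where $\mathbf 1_t$ is the $t$th coordinate vector.
\end{lemma}

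\begin{IEEEproof}
The lower bound on $N$ is the triangle inequality. Suppose that $y=(y_0,y')$ satisfies $|\ip y{\phi_j}|\le1$ for all $j$. The pole gives $|y_0|\le1$. Since $d\le1$, some $p_j$ has $\ip{y'}{p_j}\ge\|y'\|/2$, and so $\theta\|y'\|/2\le2$. Hence $\|y\|\le5/\theta$, and linear programming duality gives the upper bound on $N$.

For the second claim we may assume $\alpha\ge0$. Let $\zeta=\|\sum_jz_j\phi_j-\alpha\phi_t\|$. By minimality, $\|z\|_1\le\alpha+5\zeta/\theta$. Also $\sum_jz_j\ip{\phi_t}{\phi_j}\ge\alpha-\zeta$. Therefore
\[
\sum_j\big(|z_j|-z_j\ip{\phi_t}{\phi_j}\big)\le6\zeta/\theta .
\]
All the inner products lie in $[0,1]$, and $\ip{\phi_t}{\phi_0}\le1-\theta^2/2$. Let $z^+$ be obtained from $z$ by setting the pole entry and all negative entries to zero. Then $\|z-z^+\|_1\le12\zeta/\theta^3$, and so
\[
\Big\|\sum_jz_j^+\phi_j-\alpha\phi_t\Big\|\le\zeta':=13\zeta/\theta^3 .
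\]
Reading the first coordinate and the remaining coordinates separately, we get
\begin{equation}\label{eq:moments}
\Big|\sum_jz_j^+-\alpha\Big|\le\frac{\zeta'}\theta,\qquad \Big\|\sum_jz_j^+(p_j-p_t)\Big\|\le\frac{2\zeta'}\theta .
\end{equation}

We claim that the terms of the second sum cannot cancel. Since $z$ is minimal, there is a vector $y$ as above with $\ip y{\phi_j}=\sign(z_j)$ on $\supp(z)$. Suppose that $z_j^+>0$ and $j\ne t$. Then $y'\ne0$, because $\sqrt{1-\theta^2}\,|y_0|<1$. The point $p_j$ maximizes $\ip{y'}{p}$ over the ring, so it is a nearest ring point to $o=y'/\|y'\|$. Thus $\|p_j-o\|\le\min\{d,\|p_t-o\|\}$, which gives
\[
2\ip{p_j-p_t}{o-p_t}\ge\|p_j-p_t\|^2,\qquad 0<\|o-p_t\|\le d+\|p_j-p_t\|\le2\|p_j-p_t\| .
\]
So every such $p_j-p_t$ has a component of at least $d/4$ in the common direction $o-p_t$. By \eqref{eq:moments}, $\sum_{j\ne t}z_j^+\le8\zeta'/(\theta d)$, and therefore $\|z^+-\alpha\mathbf 1_t\|_1\le17\zeta'/(\theta d)$. Adding $\|z-z^+\|_1$ finishes the proof.
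\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 1]
Put
\[
\theta=\frac\gamma{100},\quad L=\Big\lceil\frac{300}{\gamma\theta^2}\Big\rceil,\quad D=\max\Big\{D_0,\ 1+\Big\lceil\frac{\log(n/k)}{(1-\theta)\log K}\Big\rceil\Big\},\quad m=\lceil(1+12\theta)^2kD\rceil .
\]
Here $D_0$ is large in terms of $\gamma$, and $C_\gamma$ is large in terms of $\gamma$ and $D_0$. The bound on $m$ holds because $(1+12\theta)^2/(1-\theta)\le1+\gamma$.

Let $\Phi$ be block diagonal with $Lk$ blocks, each having $\lfloor n/(Lk)\rfloor$ or $\lceil n/(Lk)\rceil$ columns. Since $C_\gamma\le K\le n/k$, every ring has more than $3^D$ and at most $n/k$ points. By \eqref{eq:d}, $1/d\le K^{1-\theta}$ in every block. Assign the columns to the coordinates by a uniform random permutation, and give them independent random signs. Equivalently, we keep $\Phi$ fixed and permute and sign the entries of $x$ at random.

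Let $I$ index $k$ largest entries of $x$. The random signs give $\EE\|A(x-x_I)\|^2\le\mathrm{tail}_k(x)^2$. Hence, with probability at least $1-\gamma/4$,
\begin{equation}\label{eq:tail}
\|b-Ax_I\|\le\sigma:=2\eta/\sqrt\gamma .
\end{equation}

\emph{Few blocks are bad.} Call a block \emph{empty} if it misses $I$. Call it \emph{bad} if it contains two elements of $I$ or if its pole is in $I$, and \emph{good} otherwise. For $i\in I$, let $\nu_i$ be the number of elements of $I$ in the block of $i$. Then $\EE(\nu_i-1)\le1/L$, and $i$ is a pole with probability $Lk/n\le1/L$. It follows that $\EE[\nu_i\,;\,i\text{ lies in a bad block}]\le3/L$. By the Cauchy--Schwarz and Markov inequalities, with probability at least $1-\gamma/2$,
\begin{equation}\label{eq:bad}
\sum_{B\text{ bad}}|I\cap B|\le\frac{\theta^2k}{25},\qquad\sum_{B\text{ bad}}\|x_{I\cap B}\|_1^2\le\frac{\theta^2\|x\|^2}{25}.
\end{equation}

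\emph{Inequality \eqref{eq:growth}.} Obtain $x^\circ$ from $x_I$ by replacing its part in each bad block by a minimal vector with the same image. Then $\Phi x^\circ=\Phi x_I$. Let $u=\Phi z$, let $u_B$ be its component in block $B$, and let $N_B$ be the norm $N$ of that block. By Lemma \ref{lem:ring}, the contribution of $B$ to $\|x^\circ+z\|_1-\|x^\circ\|_1$ is at least
\[
N_B(u_B)\ \text{ if $B$ is empty},\qquad-\|u_B\|\ \text{ if $B$ is good and not empty},\qquad-5\|u_B\|/\theta\ \text{ if $B$ is bad}.
\]
In the middle case we used $\|x_B^\circ\|_1=\|\Phi x_B^\circ\|$. By \eqref{eq:bad} and the Cauchy--Schwarz inequality, \eqref{eq:growth} holds with $\rho(u)=\sum_{B\text{ empty}}N_B(u_B)$ and $r=\sqrt{2k}$.

\emph{The width.} Let $g$ be a standard Gaussian vector, and write $g_B=(g_0,g')$. Call $B$ \emph{loud} if $|g_0|>\theta\sqrt D$ or $\|g'\|>2\sqrt D$. This event has probability exponentially small in $\theta^2D$, so $\EE[\|g_B\|^2;B\text{ loud}]\le1/L$ when $D_0$ is large. If $B$ is not loud, then $|\ip{g_B}{\phi_j}|\le3\theta\sqrt D$ for all its columns, and so $\ip{g_B}{u_B}\le3\theta\sqrt D\,N_B(u_B)$. On the loud blocks and the at most $k$ nonempty blocks we use the Cauchy--Schwarz inequality. For the set $T$ of Lemma \ref{lem:reduce}, this gives
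\[
\wid(T)\le\sqrt{k(D+2)}+9\theta\sqrt{kD}\le(1+10\theta)\sqrt{kD}-1 .
\]
Apply \eqref{eq:gordon} with $a=\theta\sqrt{kD}$. With probability at least $1-\gamma/4$, we have $\|Gu\|\ge\kappa:=\theta/2$ on $T$.

\emph{The error.} Lemma \ref{lem:reduce} shows that $u=\Phi(\hat x-x_I)$ satisfies $\|u\|\le8\sigma/\theta$. Each block of $\hat x$ is minimal, since otherwise we could lower $\|\hat x\|_1$ without changing $A\hat x$. Applying Lemma \ref{lem:ring} to the good blocks, with $\alpha=0$ for the empty ones, we get
\begin{equation}\label{eq:good}
\Big(\sum_{B\text{ good}}\|\hat x_B-x_{I\cap B}\|^2\Big)^{1/2}\le C\theta^{-5}K^{1-\theta}\sigma\le K\eta/2
\end{equation}
for $K\ge C_\gamma$. In a bad block, minimality gives $\|\hat x_B\|_1\le\|x_{I\cap B}\|_1+5\|u_B\|/\theta$. By \eqref{eq:bad}, the norm of $\hat x-x_I$ on the bad blocks is therefore at most $\gamma\|x\|+40\sigma/\theta^2$. Finally, $\|x-x_I\|\le\eta$. The sum of these three bounds is at most $K\eta+\gamma\|x\|$.
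\end{IEEEproof}

\subsection{The tree design}
To remove the term $\gamma\|x\|$, we must separate entries that fall into the same block. We do this with smaller blocks inside each block. Their weights decay so fast that they do not disturb the entries that are already separated.

Let $\mathcal C$ be a set of $2^D$ points in the unit ball of $\RR^D$ at mutual distance at least $1/2$. Such a set exists by comparison of volumes. A \emph{leaf} is a sequence $t=(i;c_1,\dots,c_H)$ with $1\le i\le k$ and $c_l\in\mathcal C$. Its \emph{node} at level $h\in\{0,\dots,H\}$ is $t|h=(i;c_1,\dots,c_h)$. We write $|w|$ for the level of a node $w$. Define
\[
p_h(t)=\sum_{l=h+1}^H8^{h+1-l}c_l,\qquad f(p)=\tfrac13\big(1,p,\|p\|^2\big)\in\RR^{D+2},\qquad\omega=2^{-8}.
\]
The matrix $\Phi$ has $D+2$ rows for each node and one column for each leaf. Column $t$ equals $\omega^hf(p_h(t))$ in the rows of $t|h$, for $0\le h\le H$, and vanishes elsewhere. Since $\|p_h(t)\|\le8/7$, the columns have norm at most $1$. The rows at level $H$ show that
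\begin{equation}\label{eq:inj}
\|z\|\le3\omega^{-H}\|\Phi z\| .
\end{equation}
If $l$ is the last level at which two distinct leaves $j,t$ have the same node, then
\begin{equation}\label{eq:cantor}
p_h(j)-p_h(t)=8^h\big(p_0(j)-p_0(t)\big)\ \ \text{for }h\le l,\qquad\|p_0(j)-p_0(t)\|\ge\big(\tfrac12-\tfrac27\big)8^{-l}\ge8^{-l}/5 .
\end{equation}

Let $I$ be a set of leaves. For $t\in I$, let $h_t\ge1$ be the first level at which $t$ shares its node with no other element of $I$. Put
\[
\cE(I)=\sum_{t\in I}\omega^{-2h_t}.
\]

\begin{lemma}\label{lem:tree}
There is an absolute constant $C_0$ such that, for every $x^\circ$ supported in $I$, inequality \eqref{eq:growth} holds with
\[
\rho(u)=C_0^{-1}\sum_w2^{|w|}\|u_w\|,\qquad r=C_0\sqrt{\cE(I)} .
\]
\end{lemma}

\begin{IEEEproof}
Let $u=\Phi z$. For $t\in I$, let $R_t$ be the set of leaves below $t|h_t$. These sets are disjoint. Put $\mu_j=\|p_{h_t}(j)-p_{h_t}(t)\|^2/6$ for $j\in R_t$, and $\mu_j=1$ if $j$ lies in no $R_t$. Then $0\le\mu_j\le1$, and $\mu_t=0$ for $t\in I$. Let $\Delta=\sum_j\mu_j|z_j|$.

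If $Q_t(p)=\ip{v_t}{f(p)}$ with $\|v_t\|\le C$ for each $t\in I$, then
\begin{equation}\label{eq:poly}
\sum_{t\in I}\Big|\sum_{j\in R_t}Q_t(p_{h_t}(j))z_j\Big|\le C\sum_{t\in I}\omega^{-h_t}\|u_{t|h_t}\|\le C\sqrt{\cE(I)}\,\|u\| .
\end{equation}
On $R_t$, the function $j\mapsto1-\mu_j$ has this form. It plays the role of the vector $A^Ty$ in Condition \ref{cond}. Summing the inequality
\[
|z_t|\le\Big|\sum_{j\in R_t}(1-\mu_j)z_j\Big|+\sum_{j\in R_t\setminus\{t\}}(1-\mu_j)|z_j|
\]
over $t\in I$, we obtain
\begin{equation}\label{eq:margin}
\|x^\circ+z\|_1-\|x^\circ\|_1\ge\|z_{I^c}\|_1-\|z_I\|_1\ge\Delta-C\sqrt{\cE(I)}\,\|u\| .
\end{equation}
It remains to prove that
\begin{equation}\label{eq:dom}
\sum_w2^{|w|}\|u_w\|\le C\big(\Delta+\sqrt{\cE(I)}\,\|u\|\big).
\end{equation}

Choose $g$ with $\|g_w\|\le2^{|w|}$ for all $w$ such that $\ip gu$ equals the left side of \eqref{eq:dom}. Then $\ip gu=\sum_jZ(j)z_j$, where
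\[
Z(j)=\sum_{h=0}^H\omega^h\ip{g_{j|h}}{f(p_h(j))},\qquad|Z(j)|\le C .
\]
Fix $t\in I$. Let $q_h(p)=\ip{g_{t|h}}{f(p)}$ and $y_t=\sum_h(8\omega)^h\nabla q_h(p_h(t))$, so that $\|y_t\|\le C$. For $j\in R_t\setminus\{t\}$ and $v=p_0(j)-p_0(t)$, we claim that
\begin{equation}\label{eq:taylor}
|Z(j)-Z(t)-\ip{y_t}v|\le C\|v\|^2 .
\end{equation}
Let $l$ be the last common level of $j$ and $t$. A level $h\le l$ contributes the Taylor remainder of the quadratic $\omega^hq_h$. By \eqref{eq:cantor}, this is at most $(2\cdot64\,\omega)^h\|v\|^2=2^{-h}\|v\|^2$. A level $h>l$ contributes at most $C(2\omega)^h+C(16\omega)^h\|v\|$. The sum over $h>l$ is at most $C(64^{-l}+8^{-l}\|v\|)$, which is at most $C\|v\|^2$ by \eqref{eq:cantor}. This proves \eqref{eq:taylor}.

Now $v=8^{-h_t}(p_{h_t}(j)-p_{h_t}(t))$. So on $R_t$ the function $Z(j)$ is an affine function of $p_{h_t}(j)$ with bounded coefficients, up to an error of at most $C\mu_j$. Outside the sets $R_t$ we have $|Z(j)|\le C\mu_j$. Thus \eqref{eq:poly} gives \eqref{eq:dom}, and the lemma follows from \eqref{eq:margin} and \eqref{eq:dom}.
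\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 2]
Put
\[
H=\lfloor(\log_2K)/16\rfloor,\qquad D=\max\{D_0,\lceil\log_2(n/k)/H\rceil\},
\]
where $D_0\ge17$ is large in terms of $\gamma$. There are $k2^{DH}\ge n$ leaves. Assign $n$ distinct leaves to the coordinates uniformly at random, keep only those columns, and give them random signs. Lemma \ref{lem:tree} and \eqref{eq:inj} remain valid, and \eqref{eq:tail} holds as before with probability at least $1-\gamma/4$.

Level $h$ has $k2^{Dh}$ nodes, so $\PP(h_t>h)\le2^{-Dh}$. Therefore
\[
\EE\big[\cE(I)-\omega^{-2}k\big]\le\omega^{-2}k\sum_{h\ge1}2^{(16-D)h}\le\omega^{-2}k\,2^{17-D}.
\]
The variable in brackets is nonnegative. Hence $\cE(I)\le2^{17}k$ with probability at least $1-2^{17-D}\ge1-\gamma/4$. On this event, \eqref{eq:growth} holds for $x^\circ=x_I$, with $\rho$ as in Lemma \ref{lem:tree} and $r=C_0\sqrt{2^{17}k}$.

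To bound the width, let $g$ be a standard Gaussian vector, and call a node $w$ \emph{loud} if $\|g_w\|>8\sqrt D\,2^{|w|}$. A chi-square variable $X$ with $D+2$ degrees of freedom satisfies
\[
\EE[X;X>a]\le8e^{-a/8}\,\EE e^{X/4}=16\cdot2^{D/2}e^{-a/8}.
\]
Hence
\[
\EE\sum_{w\text{ loud}}\|g_w\|^2\le16k\sum_{h\ge0}2^{Dh+D/2}e^{-8D4^h}\le k .
\]
The other nodes contribute at most $8\sqrt D\,C_0\rho(u)$ to $\ip gu$. Thus $\wid(T)\le C\sqrt{kD}$.

Take $m=C_1kD$ with a large absolute integer $C_1$, and apply \eqref{eq:gordon} with $a=\sqrt m/4$. With probability at least $1-e^{-m/32}\ge1-\gamma/4$, we have $\|Gu\|\ge1/2$ on $T$. Lemma \ref{lem:reduce} and \eqref{eq:inj} give
\[
\|\hat x-x\|\le24\cdot2^{8H}\sigma+\eta\le\big(48\sqrt{K/\gamma}+1\big)\eta\le K\eta .
\]
Finally, $H\ge(\log_2K)/32$, so $m$ satisfies the stated bound.
\end{IEEEproof}

\subsection{The converse and the sharp constants}

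\begin{lemma}\label{lem:converse}
Let $x$ be as in Assumption \ref{assmp}. Let $b=Ax+\xi$, where $\xi\sim N(0,s^2\mathrm{Id})$, the variables $A,x,\xi$ are independent, and $\EE\|Ax\|^2\le Sms^2$. For every estimator $\hat x(A,b)$, every $\beta\in(0,1/25]$ and every $R>1$,
\[
\PP(\|\hat x-x\|^2\le\beta k)\le\frac1R+\big(e^R(1+S)\big)^{m/2}\Big(\frac kn\Big)^{(1-4\beta)k}.
\]
\end{lemma}

\begin{IEEEproof}
By Markov's inequality, $\|b\|^2\le Rm(1+S)s^2$ except with probability $1/R$. On this set, the density of $N(Ax,s^2\mathrm{Id})$ is at most $(e^R(1+S))^{m/2}$ times that of $N(0,(1+S)s^2\mathrm{Id})$. If $b$ is drawn from the latter law, then $\hat x$ is independent of $x$. It therefore suffices to bound the probability for a fixed vector $\hat x$.

Round $\hat x$ to $\{0,\pm1\}^n$. If $\|\hat x-x\|^2\le\beta k$, then $x$ differs from the rounded vector in at most $4\beta k$ places. The number of such $x$ is at most
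\[
\sum_{j\le4\beta k}\binom nj2^j\le\Big(\frac{en}{2\beta k}\Big)^{4\beta k}\le2^k\Big(\frac nk\Big)^{4\beta k},
\]
while the total number of signals is at least $2^k(n/k)^k$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sharp}]
For part 1, fix $\gamma\in(0,1/2)$. With probability at least $1-\gamma$, we have $\|\xi\|\le\eta:=\sqrt{k/(\gamma S)}$. Apply part 1 of Theorem \ref{thm:main} with $K=\gamma^2\sqrt S$. It gives $\|\hat x-x\|\le2\gamma\sqrt k$ with probability at least $1-2\gamma$. Since $k=o(m^*)$, it uses at most $(1+\gamma+o(1))m^*$ rows. The law of $x$ is invariant under signed permutations, so $\Phi$ need not be randomized. Now let $\gamma$ tend to zero sufficiently slowly.

For part 2, apply Lemma \ref{lem:converse} with $\beta=\gamma/25$. For fixed $R$, the second term is at most $(k/n)^{(21\gamma/25-o(1))k}$, which tends to zero. Since $R$ is arbitrary, the claim follows.
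\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:M}]
\emph{Lower bounds.} We may assume that $m\le n$ and that $A$ has orthonormal rows. Apply the scheme to $x+\nu$, where $x$ is as in Assumption \ref{assmp}, $\nu\sim N(0,s^2\mathrm{Id})$ is independent of $x$, and $ns^2=\beta k/(40K^2)$. We have $\mathrm{tail}_k(x+\nu)\le\|\nu\|$, and $\|\nu\|^2\le10ns^2$ with probability at least $0.9$. So with probability at least $0.65$,
\[
\|\hat x-x\|^2\le(K+1)^2\|\nu\|^2\le\beta k .
\]
The vector $A\nu$ is $N(0,s^2\mathrm{Id})$ and independent of $A$, and $\EE\|Ax\|^2=km/n$. Lemma \ref{lem:converse}, with $S=40K^2/\beta$ and $R=2$, gives
\[
m\ge\frac{(1-4\beta)k\log(n/k)-2}{\log K+C_\beta}.
\]
Both lower bounds follow, the second by letting $\beta\to0$.

\emph{Upper bounds.} The first is part 2 of Theorem \ref{thm:main} with $\gamma=1/4$. For the second, fix $\gamma\le1/8$. Use the ring design with factor $K_1=K^{1-2\gamma}$, and let $\tilde x$ keep one entry of largest magnitude in each block of the solution of \eqref{eq:sqrt}.

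In a good block $x_I$ has at most one nonzero entry, so this pruning at most doubles the error in \eqref{eq:good}. By \eqref{eq:bad}, $x_I-\tilde x$ has at most $k'=2\lfloor\gamma^2k\rfloor$ nonzero entries in the bad blocks. Hence, with probability at least $1-\gamma$,
\[
\mathrm{tail}_{k'}(x-\tilde x)\le(K_1+1)\,\mathrm{tail}_k(x).
\]
If $k'=0$, we output $\tilde x$. Otherwise we also measure $x$ with an independent tree design $A'$, built for sparsity $k'$ and factor $K^\gamma$. These measurements are nonadaptive. We solve \eqref{eq:sqrt} with matrix $A'$ and data $A'x-A'\tilde x$, and add the solution to $\tilde x$. With probability at least $1-2\gamma$, the error is at most $K^\gamma(K_1+1)\,\mathrm{tail}_k(x)$, which is at most $K\,\mathrm{tail}_k(x)$ for large $K$. The total number of rows is at most
\[
\Big(\frac{1+\gamma}{1-2\gamma}+C\gamma\Big)\frac{k\log(n/k)}{\log K}+C_\gamma k .
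\]
The last term is negligible when $\log K=o(\log(n/k))$, and $\gamma$ is arbitrary.
\end{IEEEproof}

\subsection{Noiseless recovery}

\begin{IEEEproof}[Proof of Theorem \ref{thm:dt}, part 1]
Let $\ell_j(h)=\sign(x_j)h$ if $x_j\ne0$, and $\ell_j(h)=|h|$ otherwise. Then $x$ is the unique solution of \eqref{eq:bp} provided that $\ker A$ meets the cone $\mathcal D=\{h:\sum_j\ell_j(h_j)\le0\}$ only at $0$. Let $\Sigma=\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$. For $\tau>0$ define
\[
W(z)=\max_{h\in\RR^2}\Big\{\ip zh-\tfrac12h^T\Sigma h-\tau\ell_1(h_1)-\tau\ell_2(h_2)\Big\},\qquad F(t,\tau)=\EE\,W(Z),
\]
where the expectation is over $Z\sim N(0,\Sigma)$ and $x_1,x_2$.

Let $T$ be the set of unit vectors in $\Phi\mathcal D$. For $u\in T$,
\[
\ip gu_+^2=\max_{a\ge0}\big(2a\ip gu-a^2\big)\le\max_h\Big\{2\ip{\Phi^Tg}h-\|\Phi h\|^2-2\tau\sum_j\ell_j(h_j)\Big\}.
\]
The right side splits over the $n/2$ pairs. By the law of large numbers, $\wid(T)^2\le n(F(t,\tau)+o(1))$ with probability tending to one over $x$. In view of \eqref{eq:gordon} and the characterization in \cite{ZYC}, any $\delta>F(t,\tau)$ is sufficient. It remains to find $\tau$ with $F(t,\tau)<\psi(\varepsilon)$.

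Introduce the measure and its moments
\[
\pi(dy)=\big(\varepsilon+2(1-\varepsilon)\mathbf 1_{y>0}\big)\varphi(y+\tau)\,dy,\qquad M_p=\int y^p\,\pi(dy),
\]
where $\varphi$ is the standard normal density. Then $F(0,\tau)=M_2$ is the function minimized in \eqref{eq:psi}. Integration by parts gives, for $p\ge1$,
\begin{equation}\label{eq:stein}
M_{p+1}+\tau M_p=pM_{p-1}=-\partial_\tau M_p .
\end{equation}

Let $h=h(z)$ be the maximizer in the definition of $W$. Then $\nabla W=h$ is Lipschitz. Almost everywhere, $\partial h_1/\partial z_2$ equals $-t/(1-t^2)$ if $h_1h_2\ne0$, and $0$ otherwise. Differentiating both the objective and the covariance of $Z$, we get
\[
\partial_tF=-\EE\Big[h_1h_2+\frac t{1-t^2}\,;\ h_1h_2\ne0\Big].
\]
Where $h_1h_2\ne0$, we have $z=\Sigma h+\tau s$ with $s_j=\ell_j'(h_j)\in\{\pm1\}$. Change variables to $y_j=s_jh_j$, and put $X=y_1y_2$ and $Y=\tau^2/(1-t^2)-X$. Relative to $\pi\otimes\pi$ and uniform signs $s_1,s_2$, the density on this event is
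\[
\sqrt{1-t^2}\,\exp\Big(-\frac{\tau^2t^2}{1-t^2}+s_1s_2tY\Big).
\]
Since $h_1h_2=s_1s_2X$, averaging over the signs gives
\[
\partial_tF=-\sqrt{1-t^2}\,e^{-\tau^2t^2/(1-t^2)}\iint\Big(X\sinh(tY)+\frac t{1-t^2}\cosh(tY)\Big)\,d\pi\,d\pi .
\]
The integral is smooth in $(t,\tau)$ for $|t|<1/2$. It equals $tJ_1+t^3J_3+O(t^5)$, where
\begin{align*}
J_1&=\tau^2M_1^2-M_2^2+M_0^2=2\tau M_0M_1,\\
J_3&=\iint\Big(\tau^2X+\tfrac16X(\tau^2-X)^3+1+\tfrac12(\tau^2-X)^2\Big)\,d\pi\,d\pi .
\end{align*}

Now take $\tau=\tau_\varepsilon>0$ and write $\psi=\psi(\varepsilon)$. By \eqref{eq:stein},
\[
M_1=0,\qquad M_0=M_2=\psi,\qquad M_3=-\tau\psi,\qquad M_4=(3+\tau^2)\psi .
\]
Since $\iint X^p=M_p^2$, we find $J_1=0$, $\partial_\tau J_1=-2\tau\psi^2$ and $J_3=\psi^2(\tau^4/3-\tau^2)$. So for $a=O(t^2)$,
\[
F(t,\tau+a)=\psi+\psi a^2+\tau\psi^2t^2a-\tfrac14\psi^2(\tau^4/3-\tau^2)t^4+O(t^6).
\]
The choice $a=-\tau\psi t^2/2$ gives
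\[
F(t,\tau+a)=\psi-\frac{\psi^2\tau^2}{12}\big(\tau^2-3(1-\psi)\big)t^4+O(t^6),
\]
which is less than $\psi$ for small $t>0$.

Finally, the equations $M_1=0$ and $M_0=\psi$ give $\psi=2\varphi(\tau)/\EE|g-\tau|$. This function decreases in $\tau$ and equals $0.1008\ldots$ at $\tau=\sqrt3$. Thus $\psi\le1/10$ implies $\tau^2>3$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:dt}, part 2]
For each sign pattern, Condition \ref{cond} survives small perturbations of $A$. We may therefore assume that $A$ is generic, so that $P=\mathrm{conv}\{\pm a_j\}$ is a simplicial $m$-dimensional polytope. Let $f(t)=\sum_if_{i-1}t^i$, where $f_{i-1}$ counts the proper faces of $P$ with $i$ vertices and $f_{-1}=1$. Such a face contains no antipodal pair, so $f(t)\le(1+2t)^n$ for $t>0$.

Distinct patterns that satisfy Condition \ref{cond} give distinct faces. Hence the probability in question is at most $f(t)/(1+2t)^n$, where $t=\varepsilon/(2-2\varepsilon)$. With $u=t/(1+t)=\varepsilon/(2-\varepsilon)$, this ratio equals $h(u)/\bar h(u)$, where
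\[
h(u)=(1-u)^mf\Big(\frac u{1-u}\Big)=\sum_ih_iu^i,\qquad\bar h(u)=(1+u)^n(1-u)^{m-n}.
\]
The $h$-vector of a simplicial polytope satisfies $h_i=h_{m-i}\ge0$ \cite[Ch.~8]{Zi}. Therefore
\[
u^{-m/2}h(u)=\sum_ih_i\cosh\big((i-m/2)\log u\big)
\]
is nonincreasing on $(0,1)$. Since $h\le\bar h$ there, we get for $0<v\le u$
\[
\frac{h(u)}{\bar h(u)}\le\frac{v^{-m/2}\bar h(v)}{u^{-m/2}\bar h(u)}.
\]
Put $\beta(v)=4v/(1+v)^2$. This function increases on $(0,1)$, satisfies $\beta(u)=2\varepsilon-\varepsilon^2$, and gives
\[
v^{-m/2}\bar h(v)=2^m\beta(v)^{-m/2}(1-\beta(v))^{-(n-m)/2}.
\]
Choosing $v$ with $\beta(v)=m/n$ yields the stated bound.
\end{IEEEproof}

\section{Recognizing recoverable supports}
Theorem \ref{thm:main} treats one signal at a time. For the tree design, the proof also gives a test that involves only the support and covers all signs and amplitudes at once. The reason is that the set $T$ in that proof does not depend on $I$.

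\begin{corollary}
Let $A$ and $\lambda$ be as in the proof of Theorem \ref{thm:main}, part 2. With probability at least $1-e^{-m/32}$ over $G$, the following holds for every $I$ with $\cE(I)\le2^{17}k$, every $x$ supported in $I$, and every $\xi$, which may depend on $A$. Each solution of \eqref{eq:sqrt} satisfies $\|\hat x-x\|\le24\cdot2^{8H}\|\xi\|$, and $x$ satisfies Condition \ref{cond}.
\end{corollary}

\begin{IEEEproof}
On the event that $\|Gu\|\ge1/2$ on $T$, the error bound follows from Lemmas \ref{lem:reduce} and \ref{lem:tree} and from \eqref{eq:inj}. For $\xi=0$ it shows that $x$ is the unique solution of \eqref{eq:sqrt}, and hence of \eqref{eq:bp}. Condition \ref{cond} then follows from \cite{ZYC}.
\end{IEEEproof}

To apply the test, sort the leaves in $I$ lexicographically and read each $h_t$ from the prefixes that $t$ shares with its two neighbors. No dual program has to be solved.

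\section{Conclusions}
The factor $\log S$ that separates $\ell_1$ minimization from optimal decoding disappears when the columns of a Gaussian matrix are suitably correlated. The same constructions give the order of the measurement complexity of $\ell_2/\ell_2$ recovery for $K_0\le K\le n/k$, and its leading constant when $K\to\infty$ and $\log K=o(\log(n/k))$.

The sharp constants are asymptotic, and the constants $C_\gamma$ in our proofs are large. We do not know whether a single $\ell_1$ program can attain the sharp constant without the term $\gamma\|x\|$. The best noiseless curve for basis pursuit also remains unknown. Theorem \ref{thm:dt} shows that it is at least $2\varepsilon-\varepsilon^2$ and, for small $\varepsilon$, strictly below the Donoho--Tanner curve.

\end{document}
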